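\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Quickest Online Selection of Patterns]{Quickest Online Selection: Sharp Means, the Fastest Pattern, and a Normal Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal expected time needed to select online an increasing subsequence of length $n$ from independent uniform observations, with a complete asymptotic expansion and an error bound valid for every $n$. We then allow the target to be any order pattern of length $n$, and we prove the conjecture of Altschuler, Dubroff, and Tikhomirov that $(2,1,4,3,\ldots)$ is the quickest one for every $n$. Finally, uniformly over patterns, the optimal selection time is asymptotically normal at rate $n^{-1/2}$, and no policy has more than a sub-Gaussian chance of beating the optimal mean.
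\end{abstract}

\maketitle

\section{Increasing Subsequences, Patterns, and Selection Times}

Let $X_1,X_2,\ldots$ be independent and uniform on $[0,1]$, and suppose that each value must be kept or discarded at the moment it is seen. \citet{SS} showed that the best expected length of an increasing subsequence chosen in this way from $n$ observations is asymptotic to $\sqrt{2n}$. Central limit theorems for that length are due to \citet{BD} and \citet{ANS}, and \citet{GS} gave a detailed expansion of its mean under Poisson arrivals.

\citet{AMS} fixed the length instead of the horizon. For the least expected time $\beta(n)$ in which one can select $n$ increasing values, they proved
\begin{equation}\label{eq:old}
\tfrac12n^2\le\beta(n)\le\tfrac12n^2+n\log n\qquad(n\ge2).
\end{equation}
\citet{Sek} later obtained $\beta(n)=\frac12n^2+\frac16n\log n+O(n)$. Our first result reduces the uncertainty to $O(1/n)$, with explicit constants, and continues to all orders.

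\begin{Theorem}\label{thm:mean}
Put $y_n=\sqrt{2\beta(n)}$. There is a constant $c=0.354\ldots$ such that
\begin{equation}\label{eq:abel}
0<y_n-\tfrac16\log y_n-n-c<\frac1{160\,n^2}\qquad\text{for all }n\ge1.
\end{equation}
In particular,
\begin{equation}\label{eq:expansion}
\beta(n)=\frac{n^2}2+\frac{n\log n}6+cn+\frac{\log^2n}{72}+\frac{6c+1}{36}\log n+\frac{3c^2+c}6+O\Big(\frac{\log^2n}n\Big).
\end{equation}
Moreover, there are rational numbers $w_2=7/2160,w_3,\ldots$ such that, for each $r\ge2$, the middle term of \eqref{eq:abel} equals $\sum_{j=2}^rw_jy_n^{-j}+O(n^{-r-1})$.
\end{Theorem}

Now let the target be an arbitrary permutation, or \emph{pattern}, $\pi\in S_n$. A \emph{policy} for $\pi$ is a sequence of stopping times $\tau_1<\cdots<\tau_n$ such that $X_{\tau_i}<X_{\tau_j}$ exactly when $\pi(i)<\pi(j)$. We write $\beta(\pi)$ for the infimum of $\E[\tau_n]$ over all policies. This problem was introduced by \citet{ADT}, who found its Bellman equation and showed that $\beta(\pi)$ depends only on the \emph{tree} of $\pi$. The root of this tree is the first entry of $\pi$. Its left and right subtrees are the trees of the patterns formed by the smaller entries and by the larger entries.

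They also showed that the lower bound in \eqref{eq:old} fails for general patterns: the limit $c_-=\lim n^{-2}\min_{\pi\in S_n}\beta(\pi)$ exists and lies in $[0.25,\,0.48867]$. They conjectured its value and, more strongly, that for every $n$ the minimum is attained by
\[
\Alt_n=(2,1,4,3,6,5,\ldots),
\]
where the last entry is $n$ if $n$ is odd. We prove the whole conjecture and find all the minimizers.

\begin{Theorem}\label{thm:min}
Let $\zeta=1.72911\ldots$ be the positive root of $\sinh\zeta=1+\zeta$. Then $c_-=(1+\cosh\zeta)/8=0.488319\ldots$, and for all $n\ge1$ and $\pi\in S_n$,
\begin{equation}\label{eq:min}
\beta(\pi)\ge\beta(\Alt_n)\ge c_-n^2 .
\end{equation}
The first inequality is an equality if and only if the trees of $\pi$ and $\Alt_n$ are isomorphic as unordered rooted trees. Furthermore,
\begin{equation}\label{eq:alt}
\beta(\Alt_n)=c_-n^2+\frac{4c_--1}6\,n\log n+O(n).
\end{equation}
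\end{Theorem}

Our last theorem concerns fluctuations. Let $\tau_n^*$ be the completion time of the optimal policy described in Section \ref{sec:window}. For increasing subsequences, \citet{AMS} proved $\Var[\tau_n^*]=n^3/3+O(n^2\log^\alpha n)$ for $\alpha>2$ and asked for the limit distribution. For general patterns, \citet{ADT} proved $\Var[\tau_n^*]=O(n^3)$. They also showed that every policy has $\P(\tau_n\le(1-\delta)\beta(\pi))\le1-\delta$, and asked whether this probability tends to zero, uniformly, for some $\delta=\delta_n\to0$. We answer both questions. Below, $\NN$ is the standard normal distribution function.

\begin{Theorem}\label{thm:law}
For every $\pi\in S_n$, every policy for $\pi$, and every $y\ge0$,
\begin{equation}\label{eq:tail}
\P\big(\tau_n\le\beta(\pi)-y\,\beta(\pi)^{3/4}\big)\le e^{-y^2/8}.
\end{equation}
There is an absolute constant $C$ such that, for all $n\ge2$ and $\pi\in S_n$, the variance $\sigma^2=\Var[\tau_n^*]$ satisfies $n^3/C\le\sigma^2\le Cn^3$, and
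\begin{equation}\label{eq:BE}
\sup_x\big|\P(\tau_n^*\le\beta(\pi)+\sigma x)-\NN(x)\big|\le Cn^{-1/2}.
\end{equation}
For the increasing pattern, $\sigma^2=\frac13n^3+\frac29n^2\log n+O(n^2)$.
\end{Theorem}

Thus one can take any $\delta_n$ with $\delta_n\sqrt n\to\infty$, and by \eqref{eq:BE} this condition is necessary.

Section \ref{sec:window} solves the Bellman equation in hyperbolic coordinates and proves \eqref{eq:tail}. Sections \ref{sec:mean}, \ref{sec:min}, and \ref{sec:var} prove Theorem \ref{thm:mean}, Theorem \ref{thm:min}, and the rest of Theorem \ref{thm:law}. Section \ref{sec:open} records what remains open.

\section{Window Policies: Optimality and a Tail Bound}\label{sec:window}

As in \citet{ADT}, we work with square roots of expected times. For $p,q\ge0$, put
\[
f(x)=\frac{p^2}x+\frac{q^2}{1-x},\qquad J(t)=\int_0^1(t-f(x))_+\,dx .
\]
The infimum of $f$ is $(p+q)^2$. The function $J$ is convex, vanishes up to $(p+q)^2$, and then increases strictly to infinity. Let $\Phi(p,q)$ be the number $s>p+q$ for which $J(s^2)=1$. The function $\Phi$ is continuous and symmetric, and $\Phi(0,0)=1$.

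\begin{Lemma}[Hyperbolic Coordinates]\label{lm:coord}
Let
\[
A_p(k)=4\int_0^k\frac{u^2\,du}{\sqrt{p^2+u^2}}=2k\sqrt{p^2+k^2}-2p^2\arsinh(k/p),
\]
so that $A_0(k)=2k^2$, and let $k=k(p,q)$ be the positive root of
\begin{equation}\label{eq:k}
A_p(k)+A_q(k)=1 .
\end{equation}
With $E_p=\sqrt{p^2+k^2}$ and $E_q=\sqrt{q^2+k^2}$, one has
\begin{equation}\label{eq:s}
s=\Phi(p,q)=E_p+E_q .
\end{equation}
The \emph{window} $\{x:f(x)<s^2\}$ is the interval with endpoints $(E_p\pm k)/s$.
\end{Lemma}

\begin{proof}
For arbitrary $k>0$, put $s=E_p+E_q$ and $x_\pm=(E_p\pm k)/s$. Whenever $x_\pm$ lies in $(0,1)$, we have $f(x_\pm)=s(E_p\mp k)+s(E_q\pm k)=s^2$. Also $x_-=0$ if $p=0$, and $x_+=1$ if $q=0$. Hence $\{f<s^2\}=(x_-,x_+)$ and $J'(s^2)=2k/s$. This gives
\[
\frac{d}{dk}J(s^2)=4k\frac{ds}{dk}=4k^2\Big(\frac1{E_p}+\frac1{E_q}\Big),
\]
and integration from $k=0$ yields $J(s^2)=A_p(k)+A_q(k)$.
\end{proof}

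Since $A_p(k)$ decreases in $p$, the root $k(p,q)$ increases in each variable, and $k\ge k(0,0)=1/2$. When $p$, respectively $q$, is positive, define $a$, respectively $b$, by
\[
k=p\sinh a,\qquad k=q\sinh b .
\]
As $x$ runs over the window, $sx/p$ runs over $(e^{-a},e^a)$ and $s(1-x)/q$ runs over $(e^{-b},e^b)$. We also write
\[
h(b)=\frac b{\sinh b},\qquad \lambda(b)=-\frac{h'(b)}{h(b)}=\coth b-\frac1b ,
\]
and we recall that $0<h(b)<1$ and $0<\lambda(b)\le b/3$.

\begin{Lemma}[Derivatives]\label{lm:deriv}
For $p\ge0$ and $q>0$,
\begin{equation}\label{eq:d1}
\partial_q\Phi=h(b),\qquad s\,\partial_qk=E_p\,h(b)\lambda(b).
\end{equation}
If also $p>0$, then
\begin{equation}\label{eq:d2}
s\,\partial_qa=h(b)\lambda(b),\qquad s\,\partial_qb=-\sinh b-(\cosh b-h(b))\coth a .
\end{equation}
The symmetric formulas hold for $\partial_p$. Consequently $\Phi$ is strictly increasing in each variable, and $\Phi(p,q)\le p+q+1$. For $p,q>0$, the function $\Phi$ is convex in each variable, and the product $sab$ is decreasing in each variable.
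\end{Lemma}

\begin{proof}
Differentiating $J(s^2)=1$ gives $4k\,\partial_q\Phi=2q\int_{x_-}^{x_+}dx/(1-x)=4qb$. The second formula in \eqref{eq:d1} follows from \eqref{eq:k}, because
\[
\partial_qA_q(k)=-4q(b-\tanh b),\qquad A_p'(k)+A_q'(k)=\frac{4k^2s}{E_pE_q}.
\]
Next, $\partial_qa=\partial_qk/E_p$. To find $\partial_qb$, differentiate the logarithm of $p\sinh a=q\sinh b$ and use $s/q=\cosh b+\sinh b\coth a$.

The monotonicity of $\Phi$ and its upper bound follow from $0<h<1$, and convexity follows from $\partial_qb<0$. Finally,
\[
s\,\partial_q\log(sab)=\Big(h(b)-\frac{\sinh b}b\Big)+\Big(\frac{h(b)\lambda(b)}a-\frac{\cosh b-h(b)}b\coth a\Big).
\]
The first bracket is negative. So is the second, because $1/a<\coth a$ and $b\,h(b)\lambda(b)=h(b)^2\cosh b-h(b)<\cosh b-h(b)$.
\end{proof}

Fix $\pi\in S_n$. Give each vertex $v$ of its tree the value $s_v=\Phi(p,q)$, where $p$ and $q$ are the values of its left and right children and a missing child has value $0$. Let $f_v$ and $k_v$ be the corresponding $f$ and $k$, and let $s(\pi)$ be the value of the root.

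During the selection, call a vertex \emph{open} if it has not been selected but all its ancestors have. The subtree of an open vertex $v$ must be placed in an interval $I_v$, of length $\ell_v$, whose endpoints are earlier selections or $0$ or $1$. The next entry of $\pi$ is always open. If $v$ is selected at relative position $x$ in $I_v$, its children receive intervals of lengths $x\ell_v$ and $(1-x)\ell_v$, and the other intervals do not change.

The \emph{window policy} accepts for $v$ the first available observation whose relative position $x_v$ in $I_v$ lies in the window of $v$. The positions $x_v$ are independent and uniform on their windows. Given all of them, the waiting times are independent and geometric with parameters $\omega_v=2k_v\ell_v/s_v$. The equation $J(s_v^2)=1$ says that $s_v/(2k_v)+\E[f_v(x_v)]=s_v^2$, while $f_v(x_v)/\ell_v$ is the sum of $s_u^2/\ell_u$ over the children $u$ of $v$. Telescoping over the tree gives
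\begin{equation}\label{eq:tele}
\sum_v\frac1{\omega_v}=s(\pi)^2+\sum_vD_v,\qquad D_v=\frac{f_v(x_v)-\E[f_v(x_v)]}{\ell_v}.
\end{equation}
Taken in order of selection, the $D_v$ are martingale differences. Hence the completion time $\tau_n^*$ of the window policy has mean $s(\pi)^2$.

\citet{ADT} proved that this policy is optimal by means of the potential $\sum s_v^2/\ell_v$, summed over open vertices. That potential can have very large jumps. We enlarge each interval in proportion to $s_v$, which bounds the jumps and gives an exponential inequality.

\begin{Lemma}[Exponential Inequality]\label{lm:exp}
For every policy for $\pi$ and every $\theta>0$,
\begin{equation}\label{eq:laplace}
\E\big[(1+\theta)^{-\tau_n}\big]\le\exp\Big(-\frac{\theta s(\pi)^2}{1+2\theta s(\pi)}\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $s=\Phi(p,q)$ and
\[
\Gamma(x)=\frac{\theta s^2}{1+2\theta s}-\frac{\theta p^2}{x+2\theta p}-\frac{\theta q^2}{1-x+2\theta q}.
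\]
We first show that
\begin{equation}\label{eq:onestep}
\int_0^1\big(e^{\Gamma(x)}-1\big)_+\,dx\le\theta .
\end{equation}
Put $\delta=s-p-q\in(0,1]$, $L=1+2\theta(p+q)$, $L'=1+2\theta s$, and $\varepsilon=2\theta s/L'$. The substitution $x+2\theta p=Lz$ gives $\Gamma=(\theta/L)(t-f(z))$, where $t=s^2L/L'=s^2-s\delta\varepsilon$. Since $J$ is convex and rises from $0$ to $1$ on the interval $[(p+q)^2,s^2]$, whose length is at most $2s\delta$, we get
\[
\int_0^1\Gamma_+\,dx\le\theta J(t)\le\theta(1-\varepsilon/2).
\]
Also $\Gamma\le\theta\{s^2/L'-(p+q)^2/L\}\le2\theta s\delta/L'\le\varepsilon$. Now \eqref{eq:onestep} follows from the bound $e^g-1\le g/(1-g/2)$ for $0\le g<2$.

Let $\Psi_i$ be the sum of $\theta s_v^2/(\ell_v+2\theta s_v)$ over the vertices that are open after $i$ observations. Suppose that $v$ is next to be selected. Apply \eqref{eq:onestep} with $\theta/\ell_v$ in place of $\theta$, and note that $X_{i+1}$ falls in $I_v$ with probability $\ell_v$. Whatever the policy decides, we obtain
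\[
\E[e^{-\Psi_{i+1}}\mid X_1,\ldots,X_i]\le(1+\theta)e^{-\Psi_i}.
\]
Thus $(1+\theta)^{-i}e^{-\Psi_i}$, stopped at $\tau_n$, is a nonnegative supermartingale. Since $\Psi_{\tau_n}=0$, this proves \eqref{eq:laplace}.
\end{proof}

Applying Jensen's inequality in \eqref{eq:laplace} and letting $\theta\to0$ gives $\E[\tau_n]\ge s(\pi)^2$. We thus recover the Bellman equation of \citet{ADT} in the form
\[
\beta(\pi)=s(\pi)^2 .
\]
Moreover, with $s=s(\pi)$ and $0<u\le s^2$, Markov's inequality gives
\[
\P(\tau_n\le s^2-u)\le\exp\Big(\theta(s^2-u)-\frac{\theta s^2}{1+2\theta s}\Big)\le\exp(-\theta u+2\theta^2s^3).
\]
The choice $\theta=u/(4s^3)$ proves \eqref{eq:tail}.

\section{Sharp Bounds for the Mean}\label{sec:mean}

We begin with the behavior of $\Phi$ when one argument is large. Let $\bar k_p$ be the root of $A_p(k)=1$, and put $\psi_p=(p^2+\bar k_p^2)^{1/2}$. Then $\bar k_0=\psi_0=2^{-1/2}$. Since $A_1(\sinh a)=\sinh2a-2a$, we also have
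\begin{equation}\label{eq:const}
\bar k_1^2=\sinh^2(\zeta/2)=0.95327\ldots,\qquad\psi_1=\cosh(\zeta/2)=1.39759\ldots.
\end{equation}

\begin{Lemma}[One Large Argument]\label{lm:large}
For $p\ge0$ and $q>0$,
\begin{gather}
\bar k_p(1+\psi_p/q)^{-1/3}\le k(p,q)\le\bar k_p,\label{eq:kbound}\\
\frac{k^2}{6q^2}\Big(1-\frac{9k^2}{20q^2}\Big)\le1-\partial_q\Phi(p,q)\le\frac{k^2}{6q^2},\label{eq:hbound}\\
\Phi(p,q)-q=\psi_p+\int_q^\infty\big(1-\partial_u\Phi(p,u)\big)\,du\in\Big[\psi_p,\ \psi_p+\frac{\bar k_p^2}{6q}\Big].\label{eq:incr}
\end{gather}
\end{Lemma}

\begin{proof}
As $q\to\infty$, the root $k$ increases to $\bar k_p$, and so $\Phi(p,q)-q\to\psi_p$. By \eqref{eq:d1} and the bound $h(b)\lambda(b)\le k/(3q)$,
\[
\partial_q\log k\le\frac{E_p}{3q(q+E_p)}\le\frac{\psi_p}{3q(q+\psi_p)}.
\]
Integration from $q$ to infinity proves \eqref{eq:kbound}. Next,
\begin{equation}\label{eq:hint}
\partial_q\Phi=h(b)=\int_0^1(1+t^2k^2/q^2)^{-1/2}\,dt .
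\end{equation}
The bounds $1-x/2\le(1+x)^{-1/2}\le1-x/2+3x^2/8$ give \eqref{eq:hbound}, and \eqref{eq:incr} follows.
\end{proof}

\subsection*{\sc Proof of Theorem \ref{thm:mean}}
We show that $W(y)=y-\frac16\log y$ nearly solves Abel's equation for the map $y_n\mapsto y_{n+1}$. This is a standard device for slowly diverging iterations; see \citet[Chapter 8]{dB}.

Take $p=0$, $q=\sqrt{\beta(n)}$, and $z=2b$. Then \eqref{eq:k} and \eqref{eq:s} become
\begin{equation}\label{eq:z}
e^z-1-z=2/y_n^2,\qquad y_{n+1}=e^{z/2}y_n .
\end{equation}
Put $d=y_{n+1}-y_n$. By \eqref{eq:incr} we have $d\ge1$, so $y_n>n+0.4$. The defect in Abel's equation is
\[
\delta_n:=1-W(y_{n+1})+W(y_n)=1+z/12-d .
\]
Since $d^2(e^z-1-z)=2(e^{z/2}-1)^2$, expansion in powers of $z$ gives
\[
\big\{(1+z/12)^2-d^2\big\}(e^z-1-z)=\sum_{j\ge5}e_j\frac{z^j}{j!},\qquad e_j=\frac j6+\frac{j(j-1)}{144}-1+2^{2-j}.
\]
One has $0<e_j\le j(j-1)(j-2)/400$ for all $j\ge5$. The upper bound is checked directly for $j=5,6,7$, and it persists because $e_{j+1}-e_j<1/6+j/72<3j(j-1)/400$ for $j\ge7$. The series is therefore positive and at most $z^3(e^z-1-z)/400$.

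Now $1+z/12+d>2$, and $z\le2/y_n$ by \eqref{eq:z}. Hence
\[
0<\delta_n<\frac{z^3}{800}<\frac1{100(n+0.4)^3}.
\]
So $W(y_n)-n$ decreases to a limit $c$, and, by convexity of $u^{-3}$,
\[
0<W(y_n)-n-c=\sum_{m\ge n}\delta_m<\frac1{100}\int_{n-0.1}^\infty\frac{du}{u^3}<\frac1{160\,n^2}.
\]
This is \eqref{eq:abel}. Two steps of \eqref{eq:z} give $\beta(3)=6.36117\ldots$ and $W(y_3)-3=0.35489\ldots$, so $0.3541<c<0.3549$.

With $L=\frac16\log n+c$, inversion of \eqref{eq:abel} gives $y_n=n+L+L/(6n)+O(n^{-2}\log^2n)$. Squaring this yields \eqref{eq:expansion}.

Finally, \eqref{eq:z} shows that for large $n$ the number $z=2/y_n+\cdots$ is a convergent power series in $1/y_n$ with rational coefficients. The same is then true of
\[
\delta_n=\tfrac7{1080}y_n^{-3}+\cdots\qquad\text{and}\qquad y_n^{-j}-y_{n+1}^{-j}=jy_n^{-j-1}+\cdots.
\]
We can therefore choose rational numbers $w_2,w_3,\ldots$ in turn so that
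\[
\delta_n=\sum_{j=2}^rw_j(y_n^{-j}-y_{n+1}^{-j})+O(y_n^{-r-2}).
\]
Summing from $n$ to infinity completes the proof. \qed

\section{Exchange Inequalities and the Fastest Pattern}\label{sec:min}

The root of $\Alt_{n+2}$ has a single vertex on its left and the tree of $\Alt_n$ on its right. Hence the numbers $\alpha_n=s(\Alt_n)$ satisfy
\[
\alpha_0=0,\qquad\alpha_1=1,\qquad\alpha_{n+2}=\Phi(1,\alpha_n),
\]
and they are strictly increasing. Theorem \ref{thm:min} will follow once we show that
\begin{equation}\label{eq:key}
\Phi(\alpha_i,\alpha_j)\ge\alpha_{i+j+1},\quad\text{with equality only if }1\in\{i,j\}\text{ or }i=j=0 .
\end{equation}

A few small cases are settled by evaluation. Table \ref{tab} lists each value that we need, together with the root $k$ of \eqref{eq:k} that produces it through \eqref{eq:s}. The left side of \eqref{eq:k} is an elementary increasing function of $k$, so each entry can be checked by a sign change. Errors are not amplified along the recursion, because $0<\partial_q\Phi<1$. The smallest margin in the right half of the table is $0.0013$.

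\begin{table}[ht]
\begin{tabular}{ccc|cccc}
$n$&$k(1,\alpha_{n-2})$&$\alpha_n$&$(i,j)$&$k(\alpha_i,\alpha_j)$&$\Phi(\alpha_i,\alpha_j)$&exceeds\\\hline
2&0.60499&1.77375&$(0,3)$&0.65362&3.24491&$\alpha_4$\\
3&0.75623&2.50750&$(2,2)$&0.89340&3.97208&$\alpha_5$\\
4&0.81564&3.24274&$(2,3)$&0.93910&4.68459&$\alpha_6$\\
5&0.84860&3.95873&$(2,4)$&0.97052&5.40677&$\alpha_7$\\
6&0.87042&4.68329&$(3,3)$&0.99435&5.39492&$\alpha_7$\\
7&0.88554&5.39230&$(3,4)$&1.03339&6.11552&$\alpha_8$\\
8&0.89701&6.11178&$(4,4)$&1.07877&6.83495&$\alpha_9$\\
9&0.90574&6.81705&&&&
\end{tabular}
\medskip
\caption{Initial values, each within $10^{-5}$.}\label{tab}
\end{table}

The main step says that it pays to move a single-vertex branch toward the root, past a larger branch.

\begin{Lemma}[Exchange Inequality]\label{lm:exchange}
If $p\ge\alpha_3$ and $q>1$, then
\[
\Phi(\Phi(1,p),q)>\Phi(1,\Phi(p,q)).
\]
\end{Lemma}

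\begin{proof}
Fix $p$, put $P=\Phi(1,p)$, and let $F(q)=\Phi(P,q)-\Phi(1,\Phi(p,q))$. Since $F(1)=0$, it suffices to prove that $F'(q)>0$ at every zero $q\ge1$ of $F$. At such a zero, write
\[
s=\Phi(p,q)\ge\alpha_5>3.9,\qquad s'=\Phi(1,s)=\Phi(P,q).
\]
If $\Phi_2$ denotes the derivative in the second variable, then $F'(q)>0$ is equivalent to
\begin{equation}\label{eq:goal}
\log\Phi_2(p,q)-\log\Phi_2(P,q)<-\log\Phi_2(1,s).
\end{equation}
We compare both sides with $1/s-1/s'$.

By Lemma \ref{lm:deriv}, with $a$ and $b$ evaluated at $(u,q)$, the left side of \eqref{eq:goal} is
\[
\int_p^P\frac{h(a)\lambda(a)\lambda(b)}{\Phi(u,q)}\,du\le\int_p^P\frac{\Phi(u,q)\,ab}9\cdot\frac{\partial_u\Phi(u,q)}{\Phi(u,q)^2}\,du .
\]
The product $\Phi\,ab$ decreases in both variables, so it is at most its value at $(\alpha_3,1)$. By the row $n=5$ of Table \ref{tab}, that value is less than $3.959\cdot0.333\cdot0.771<9\cdot0.113$. Hence the left side of \eqref{eq:goal} is at most $0.113\,(1/s-1/s')$.

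For the right side, write $\psi=\psi_1$ and $\kappa=\bar k_1^2/(6\psi)=0.1136\ldots$. Lemma \ref{lm:large} gives
\begin{gather*}
-\log\Phi_2(1,s)\ge1-\Phi_2(1,s)\ge\frac{\kappa\psi}{s^2}\Big(1+\frac\psi s\Big)^{-2/3}\Big(1-\frac{0.43}{s^2}\Big),\\
\frac1s-\frac1{s'}=\frac{s'-s}{ss'}\le\frac{\psi(1+\kappa/s)}{s^2(1+\psi/s)}.
\end{gather*}
For $s>3.9$ we have
\[
\Big(1+\frac\psi s\Big)^{1/3}\Big(1-\frac{0.43}{s^2}\Big)\ge\Big(1+\frac{0.4}s\Big)\Big(1-\frac{0.12}s\Big)>1+\frac\kappa s .
\]
The right side of \eqref{eq:goal} therefore exceeds $\kappa\,(1/s-1/s')$. Since $\kappa>0.113$, the proof is complete.
\end{proof}

It remains to treat a root with only one child. This case is delicate when $n$ is even, since every tree then has such a vertex somewhere, and one must decide where it belongs.

\begin{Lemma}[Roots with One Child]\label{lm:unary}
For all $j\ge2$ one has $\Phi(0,\alpha_j)>\alpha_{j+1}$.
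\end{Lemma}

\begin{proof}
We first show that, for all $q>0$,
\begin{equation}\label{eq:ratio}
\Phi(0,q)-q\ge\frac{\psi_0}{\psi_1}\big(\Phi(1,q)-q\big),\qquad\text{where }\frac{\psi_0}{\psi_1}=0.5059\ldots.
\end{equation}
Let $r=\bar k_0/\bar k_1$, so that $\psi_0/\psi_1<r^2=0.524\ldots<2/3$. For $u>0$, put $k=k(1,u)$ and $y=k/\bar k_1<1$. The formula $A_p(k)=4k^3\int_0^1t^2(p^2+k^2t^2)^{-1/2}dt$ shows that $A_p(k)/k^3$ is nonincreasing in $k$ and that $A_p(k)/k^2$ is nondecreasing. Thus $A_u(k)=1-A_1(k)\le1-y^3$, and
\[
A_0(rk)+A_u(rk)\le y^2+r^2A_u(k)\le y^2+\tfrac23(1-y^3)\le1 .
\]
Hence $k(0,u)\ge r\,k(1,u)$. By \eqref{eq:hint}, the quantity $1-\partial_u\Phi$ is an increasing concave function of $k^2/u^2$ that vanishes at $0$. It follows that
\[
1-\partial_u\Phi(0,u)\ge r^2\big(1-\partial_u\Phi(1,u)\big),
\]
and \eqref{eq:ratio} now comes from \eqref{eq:incr}.

Next, put $d_j=\alpha_{j+1}-\alpha_j$. The ratio $d_{j+2}/d_j$ is the slope of the chord of $\Phi(1,\cdot)$ over $[\alpha_j,\alpha_{j+1}]$, so by convexity it is nondecreasing in $j$. Equivalently,
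\[
d_{j+2}/d_{j+3}\le d_j/d_{j+1}.
\]
Table \ref{tab} gives $d_2/d_3<1$ and $d_5/d_6<1.023$. Hence $d_j/d_{j+1}<1.023$ for every $j\ge2$ other than $j=3$. For these $j$, the bound \eqref{eq:ratio} gives
\[
d_j<\frac{1.023}{2.023}(d_j+d_{j+1})<0.5057\big(\Phi(1,\alpha_j)-\alpha_j\big)<\Phi(0,\alpha_j)-\alpha_j .
\]
The case $j=3$ is in the table.
\end{proof}

\subsection*{\sc Completion of the Proof of Theorem \ref{thm:min}}
We prove \eqref{eq:key} by induction on $i+j$, and we may assume $i\le j$. If $1\in\{i,j\}$ or $i=j=0$, equality holds by definition. Lemma \ref{lm:unary} covers the other cases with $i=0$, and Table \ref{tab} covers $2\le i\le j\le4$. If $i\ge2$ and $j\ge5$, then Lemma \ref{lm:exchange} and the induction hypothesis give
\[
\Phi(\alpha_j,\alpha_i)=\Phi(\Phi(1,\alpha_{j-2}),\alpha_i)>\Phi(1,\Phi(\alpha_{j-2},\alpha_i))\ge\Phi(1,\alpha_{i+j-1})=\alpha_{i+j+1}.
\]

Now let $\pi\in S_n$ have subtrees of sizes $i$ and $j$ at its root. Induction on $n$ and the monotonicity of $\Phi$ give $s(\pi)\ge\Phi(\alpha_i,\alpha_j)\ge\alpha_n$. For $n\ge2$, equality holds exactly when one subtree is a single vertex and the other is a minimizer of size $n-2$. This identifies the minimizers.

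By \eqref{eq:incr} we have $\alpha_{n+2}\ge\alpha_n+\psi_1$, so $\alpha_n\ge\psi_1n/2$ for all $n$. Lemma \ref{lm:large} also gives
\[
\alpha_{n+2}-\alpha_n=\psi_1+\frac{\bar k_1^2}{6\alpha_n}+O(\alpha_n^{-2}).
\]
One summation yields $\alpha_n=\psi_1n/2+O(\log n)$. Inserting this and summing again yields
\[
\alpha_n=\frac{\psi_1n}2+\frac{\bar k_1^2}{6\psi_1}\log n+O(1).
\]
Thus $c_-=\psi_1^2/4=(1+\cosh\zeta)/8$. Since $\bar k_1^2=\psi_1^2-1$, we obtain \eqref{eq:min} and \eqref{eq:alt}. \qed

\medskip
\citet{ADT} state their conjectured constant as the minimum of $(1+x)(1-\log x)/(8(1-x))$ over $0<x<1$. That minimum is attained at $x=e^{-\zeta}$ and equals $(1+\cosh\zeta)/8$, so the two forms agree.

\section{The Variance and the Normal Approximation}\label{sec:var}

In this section we follow the window policy for a pattern of length $n\ge2$. We write $s=s(\pi)$, and $C$ denotes an absolute constant that may change from line to line. If the subtree of $v$ has $n_v$ vertices, then Theorem \ref{thm:min} and Lemma \ref{lm:deriv} give $n_v/2\le s_v\le n_v$.

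The ratio
\[
\rho_v=\frac{s_v}{s\,\ell_v}
\]
measures how crowded the interval $I_v$ is, and it equals $1$ at the root. If $u$ is a child of $v$, then $\rho_u=\rho_v/U_u$, where $U_u$ is a function of $x_v$ that is uniform on $(e^{-a},e^a)$, with $\sinh a=k_v/s_u$. Direct integration gives
\begin{equation}\label{eq:U}
\E[U_u^{-1}]=h(a),\qquad\E[U_u^{-2}]=1,\qquad\E[U_u^{-4}]=1+\frac{4k_v^2}{3s_u^2}.
\end{equation}
We also have $k_v<s_u$, because $s_u\ge1$ and $A_p(p)=p^2A_1(1)>1$ for $p\ge1$. Hence
\begin{equation}\label{eq:Ubound}
|U_u^{-2}-1|\le2e^a\sinh a\le5k_v/s_u .
\end{equation}

\begin{Lemma}[Uniform Moment Bounds]\label{lm:mom}
One has $\sum_vk_v^2\le Cn$. For every vertex $v$, one has $\E[\rho_v^2]=1$ and $\E[\rho_v^4]\le C$.
\end{Lemma}

\begin{proof}
Let $m_v\ge0$ be the size of the smaller of the two subtrees below $v$. Since $1\ge A_p(k)\ge4k^3/(3(p+k))$, we have $k_v^2\le C(1+m_v)^{2/3}$.

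For $t\ge1$, the vertices with $m_v\ge t$ are the branch points of the tree $\{u:n_u\ge t\}$. That tree has at most $n/t$ leaves, because they carry disjoint subtrees of size at least $t$. So at most $n/t$ vertices have $m_v\ge t$. Integration gives $\sum_vm_v^{2/3}\le3n$, which proves the first claim.

By independence, the moments of $\rho_v$ are products of the factors \eqref{eq:U} along the path from the root to $v$. In particular $\E[\rho_v^2]=1$. If $u$ is a child of $v$, then $1+m_v\le\min(n_v-n_u,2n_u)$. Considering separately $n_v\le2n_u$ and $n_v>2n_u$, we find
\[
\frac{k_v^2}{s_u^2}\le C\,\frac{1+m_v}{n_u^2}\le4C\Big(\frac1{n_u}-\frac1{n_v}\Big).
\]
These bounds telescope along any path, so the fourth moments are bounded.
\end{proof}

Given the positions $(x_v)$, the time $\tau_n^*$ has mean and variance
\[
M=\sum_v\omega_v^{-1},\qquad V=\sum_v\omega_v^{-2}-M,\qquad\text{where }\omega_v^{-1}=\frac{s\rho_v}{2k_v}.
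\]
Put $\mu_v=\Var[f_v(x_v)]/s_v^2$. On its window, $f_v$ takes values in $[s_v^2-2s_v,s_v^2]$, so $\mu_v\le1$. The martingale differences in \eqref{eq:tele} satisfy
\begin{equation}\label{eq:D}
|D_v|\le2s\rho_v,\qquad\E[D_v^2\mid\text{past}]=s^2\rho_v^2\mu_v .
\end{equation}
Lemma \ref{lm:mom} therefore gives the exact formulas
\begin{equation}\label{eq:var}
\bar V:=\E[V]=s^2\Big(\sum_v\frac1{4k_v^2}-1\Big),\qquad\sigma^2=\bar V+s^2\sum_v\mu_v .
\end{equation}
A leaf contributes $1$ to the first sum. By the Cauchy--Schwarz inequality and Lemma \ref{lm:mom}, the other $n-1$ vertices contribute at least $n/C$. Since also $k_v\ge1/2$, we get
\[
n^3/C\le\bar V\le\sigma^2\le Cn^3 .
\]

For the increasing pattern, consider a vertex whose child has value $q=y_j/\sqrt2$. Equation \eqref{eq:k} gives $2k^2=1-2/(3y_j)+O(j^{-2})$, and \eqref{eq:U} gives $\mu=q^2(1-h(b)^2)=k^2/3+O(j^{-2})$. Thus
\[
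\frac1{4k^2}+\mu=\frac23+\frac2{9y_j}+O(j^{-2}).
\]
By \eqref{eq:var} and Theorem \ref{thm:mean},
\[
\sigma^2=\beta(n)\big\{\tfrac23n+\tfrac29\log n+O(1)\big\}=\tfrac13n^3+\tfrac29n^2\log n+O(n^2).
\]

\subsection*{\sc Completion of the Proof of Theorem \ref{thm:law}}
Only \eqref{eq:BE} remains. For deterministic weights $\nu_v\in[0,1]$, let $N_v$ be the total weight of the subtree of $v$, so that $N_v\le2s_v$. With sums over the children $u$ of $v$,
\begin{equation}\label{eq:xi}
\sum_uN_u\rho_u^2-N_v\rho_v^2=\xi_v-\nu_v\rho_v^2,\qquad\text{where }\xi_v=\rho_v^2\sum_uN_u(U_u^{-2}-1).
\end{equation}
By \eqref{eq:U} and \eqref{eq:Ubound}, the $\xi_v$ are martingale differences with $|\xi_v|\le Ck_v\rho_v^2$.

First take $\nu_v=1/(4k_v^2)$. Summing \eqref{eq:xi} over $v$ gives $\sum_v\nu_v\rho_v^2=\sum_v\nu_v+\sum_v\xi_v$, which has variance at most $Cn$ by Lemma \ref{lm:mom}. Since $\Var[M]\le Cn^3$, it follows that $\Var[V]\le Cn^5$. Therefore
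\[
\P(V<\bar V/2)\le C/n,\qquad\E|V-\bar V|\le Cn^{-1/2}\bar V .
\]

Fix $t$. Given the positions, the Berry--Esseen theorem for independent summands bounds the difference between the conditional probability of $\{\tau_n^*\le t\}$ and $\NN((t-M)/\sqrt V)$ by $CV^{-3/2}\sum_v\omega_v^{-3}$. We use this on the event $V\ge\bar V/2$, where replacing $V$ by $\bar V$ changes $\NN$ by at most $C|V-\bar V|/\bar V$. Since $\sum_v\E[\omega_v^{-3}]\le Cn^4$, we obtain
\begin{equation}\label{eq:step1}
\big|\P(\tau_n^*\le t)-\E[H(M,0)]\big|\le Cn^{-1/2},\qquad\text{where }H(y,r)=\NN\Big(\frac{t-y}{\sqrt{\bar V+r}}\Big).
\end{equation}

We finish with Lindeberg's method, in the smoothed martingale form used by \citet{Bol}. For $r\ge0$ we have $H_r=\frac12H_{yy}$, and $|\partial_y^jH|\le Cn^{-3j/2}$ for $j\le4$. Now take $\nu_v=\mu_v$. At each stage of the selection, let
\[
Y=s^2+\sum_{v\text{ selected}}D_v,\qquad R=s^2\sum_{v\text{ open}}N_v\rho_v^2 .
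\]
By \eqref{eq:tele} and \eqref{eq:var}, the pair $(Y,R)$ moves from $(s^2,\sigma^2-\bar V)$ to $(M,0)$. The selection of $v$ changes $Y$ by $D_v$ and changes $R$ by $\Delta_v=s^2(\xi_v-\mu_v\rho_v^2)$, where $|\Delta_v|\le Cs^2k_v\rho_v^2$. Taylor's formula shows that $H(Y,R)$ changes by
\[
H_yD_v+\tfrac12H_{yy}(D_v^2+\Delta_v)+O\big(n^{-9/2}(|D_v|^3+|D_v\Delta_v|)+n^{-6}\Delta_v^2\big).
\]
The first two terms have conditional mean zero by \eqref{eq:D}. By Lemma \ref{lm:mom} and $k_v\ge1/2$, the expected total of the error terms is at most
\[
Cn^{-3/2}\sum_vk_v\,\E[\rho_v^3]+Cn^{-2}\sum_vk_v^2\,\E[\rho_v^4]\le Cn^{-1/2}.
\]
Hence $\E[H(M,0)]$ is within $Cn^{-1/2}$ of $H(s^2,\sigma^2-\bar V)=\NN((t-s^2)/\sigma)$. Together with \eqref{eq:step1}, this proves \eqref{eq:BE}. \qed

\section{Observations and Problems}\label{sec:open}

Theorem \ref{thm:min} identifies the fastest patterns, but we have not identified the slowest. \citet{ADT} showed that $n^{-2}\max_{\pi\in S_n}\beta(\pi)$ converges to a constant in $[0.50547,\,0.50568]$, and they asked for a description of the maximizers. Lemma \ref{lm:exchange} rules out some local configurations in a slowest tree, but it does not determine the tree.

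There is also a finer question about deadlines. By Theorem \ref{thm:law}, the best probability of finishing by time $t$ passes from near $0$ to near $1$ in a range of width of order $n^{3/2}$ about $\beta(\pi)$. We have not proved that a policy designed for the particular deadline $\beta(\pi)+\sigma x$ succeeds with probability at most $\NN(x)+o(1)$. Such a bound would show that the policy with the smallest mean is also asymptotically best for every deadline.

\begin{thebibliography}{9}

\bibitem[Altschuler, Dubroff, and Tikhomirov(2026)]{ADT}
Altschuler, D. J., Dubroff, Q., and Tikhomirov, K. (2026). Online permutation embedding: optimal stopping and scaling laws. arXiv:2608.19050.

\bibitem[Arlotto, Mossel, and Steele(2016)]{AMS}
Arlotto, A., Mossel, E., and Steele, J. M. (2016). Quickest online selection of an increasing subsequence of specified size. \emph{Random Structures Algorithms} 49, 235--252.

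\bibitem[Arlotto, Nguyen, and Steele(2015)]{ANS}
Arlotto, A., Nguyen, V. V., and Steele, J. M. (2015). Optimal online selection of a monotone subsequence: a central limit theorem. \emph{Stochastic Process. Appl.} 125, 3596--3622.

\bibitem[Bolthausen(1982)]{Bol}
Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10, 672--688.

\bibitem[Bruss and Delbaen(2004)]{BD}
Bruss, F. T. and Delbaen, F. (2004). A central limit theorem for the optimal selection process for monotone subsequences of maximum expected length. \emph{Stochastic Process. Appl.} 114, 287--311.

\bibitem[de Bruijn(1958)]{dB}
de Bruijn, N. G. (1958). \emph{Asymptotic Methods in Analysis}. North-Holland, Amsterdam.

\bibitem[Gnedin and Seksenbayev(2021)]{GS}
Gnedin, A. and Seksenbayev, A. (2021). Asymptotics and renewal approximation in the online selection of increasing subsequence. \emph{Bernoulli} 27, 1851--1869.

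\bibitem[Samuels and Steele(1981)]{SS}
Samuels, S. M. and Steele, J. M. (1981). Optimal sequential selection of a monotone sequence from a random sample. \emph{Ann. Probab.} 9, 937--947.

\bibitem[Seksenbayev(2021)]{Sek}
Seksenbayev, A. (2021). \emph{Stochastic Optimisation Problems of Online Selection under Constraints}. Ph.D. thesis, Queen Mary University of London.

\end{thebibliography}

\end{document}
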